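\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\fre}{\mathfrak{e}}
\newcommand{\frA}{\mathfrak{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oP}{\overline{\Phi}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\PW}{PW}
\DeclareMathOperator{\err}{err}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
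\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{definition}{Definition}

\begin{document}

\title[Chebyshev Polynomials Without DCT]{Asymptotics of Chebyshev Polynomials Without the Direct Cauchy Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Szeg\H{o}--Widom asymptotics for the Chebyshev and residual polynomials of a regular compact set $\fre\subset\bbR$ is known under two hypotheses: the Parreau--Widom condition and the Direct Cauchy Theorem. We show that the second cannot be removed. There is a Parreau--Widom set on which the asymptotics fails for a set of degrees of upper density as close to $1$ as we please, and whose Widom factors have no geometric mean. On the other hand, on every Parreau--Widom set with rationally independent harmonic measures, the asymptotics holds outside a set of degrees of density zero.
\end{abstract}

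\maketitle

\section{Introduction}\label{s1}

Let $\fre\subset\bbR$ be compact and regular for potential theory, with capacity $C(\fre)$, complement $\Omega=(\bbC\cup\{\infty\})\setminus\fre$, and Green's function $g$. The Chebyshev polynomial, $T_n$, is the monic polynomial of degree $n$ whose sup norm on $\fre$, $t_n$, is least. The Widom factors are $W_n=t_n/C(\fre)^n$.

Let $B$ be the multivalued analytic function on $\Omega$ with $|B|=e^{-g}$ and $B(z)\sim C(\fre)/z$ at infinity. Then $T_nB^n/C(\fre)^n$ is character automorphic, equals $1$ at infinity, and has sup norm $W_n$. Widom \cite{Wid} proposed to compare it with $F_n$, the function of least sup norm on $\Omega$ having the same character and the same value at infinity. By definition,
\begin{equation}\label{1.1}
 \norm{F_n}\le W_n
\end{equation}
Szeg\H{o}--Widom asymptotics consists of the \emph{Widom surmise}
\begin{equation}\label{1.2}
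 T_nB^n/C(\fre)^n-F_n\to0
\end{equation}
locally uniformly on the universal cover of $\Omega$, and of the norm formula
\begin{equation}\label{1.3}
 W_n/\norm{F_n}\to2
\end{equation}

For finite gap sets, Widom proved \eqref{1.3} and conjectured \eqref{1.2}, which was established by Christiansen--Simon--Zinchenko \cite{CSZ1}. Together with Yuditskii \cite{CSYZ}, they then obtained both statements under two conditions. The first is the Parreau--Widom (PW) condition: the sum, $\PW(\fre)$, of the critical values of $g$ is finite. It guarantees that a minimizer exists for every character. The second is the Direct Cauchy Theorem (DCT), which by the Hayashi--Hasumi theorem \cite{Has} means that the minimal norm depends continuously on the character. Under these conditions $W_n$ is asymptotically almost periodic. The same two conditions are assumed in the extensions to residual polynomials \cite{CSZ5}, which was our starting point, and to rational functions \cite{ELY}. See \cite{Rev} for a survey and \cite{DZ} for recent work on irregular sets.

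Both \eqref{1.2} and \eqref{1.3} make sense on every PW set, so one wants to know whether they really depend on DCT. Recall from \cite{CSYZ} that $\fre$ has a \emph{canonical generator} if the characters of the powers of $B$ are dense in the character group. This generic property amounts to rational independence of harmonic measures. For such PW sets, almost periodicity of $\norm{F_n}$ forces DCT \cite[Theorem~1.5]{CSYZ}. But that is a statement about $F_n$ alone, and it does not decide whether $T_n$ follows $F_n$. Our main result is that it need not, even for most $n$.

\begin{theorem}\label{T1.1}
For each $\eps\in(0,1)$, there is a regular PW set $\fre\subset[-1,1]$ with the following properties.
\begin{enumerate}
\item[(a)] The set $\calN=\{n: W_n<(1+\eps)\norm{F_n}\}$ has upper density greater than $1-\eps$.
\item[(b)] Neither \eqref{1.2} nor \eqref{1.3} holds along any subsequence of $\calN$.
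\item[(c)] $\displaystyle\limsup_{N\to\infty}(W_1\cdots W_N)^{1/N}\ge\eps^{-1}\liminf_{N\to\infty}(W_1\cdots W_N)^{1/N}$.
\end{enumerate}
\end{theorem}

\begin{remarks}
1. By \eqref{1.1}, part (a) says that Widom's factor $2$ is almost entirely lost. Factors between $1$ and $2$ are known to occur off the real line \cite{TY,BERW}. We know of no earlier regular real PW set that violates \eqref{1.2} or \eqref{1.3}.

2. On a PW set, $2\le W_n\le2e^{\PW(\fre)}$ \cite{CSZ1}. So (c) shows that $W_n$ is not asymptotic to \emph{any} almost periodic sequence, even after a set of degrees of density zero is discarded.

3. The same set works for residual polynomials; see Corollary~\ref{C6.1}.
\end{remarks}

The second result describes what survives. It also shows that the upper density in Theorem~\ref{T1.1} cannot be $1$, and that rational relations among the harmonic measures are essential there.

\begin{theorem}\label{T1.2}
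Let $\fre\subset\bbR$ be a regular PW set.
\begin{enumerate}
\item[(a)] For each $\eps>0$, the set $\{n:W_n>(2-\eps)\norm{F_n}\}$ has positive lower density.
\item[(b)] If $\fre$ has a canonical generator, then \eqref{1.2} and \eqref{1.3} hold along a set of degrees of density one.
\end{enumerate}
The exceptional set in {\rm(b)} is needed: for each $\eps>0$, some regular PW set with a canonical generator has $\liminf W_n/\norm{F_n}<1+\eps$.
\end{theorem}

Here is the idea behind Theorem~\ref{T1.1}. Put a weight $e^s$ on a part, $A$, of a finite gap set. Averaged over \emph{all} characters, the logarithm of the minimal norm increases by exactly $s$ times the harmonic measure of $A$. If three gap labels form an arithmetic progression, the characters of $B^n$ stay in a subtorus, and the average over that subtorus turns out to be nonlinear in $s$. We amplify this effect over many scales, with $\PW(\fre)$ bounded, until a very small set $A$ produces an increase of nearly $s$. Then we perforate $A$ so finely that $T_n$ does not notice. On $F_n$, the perforation acts like a weight $2$.

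PW sets without DCT have been studied by Hasumi \cite{Has}, Yuditskii \cite{Yud}, and Volberg--Yuditskii \cite{VY}; see also \cite{Li}. The closest earlier work is \cite{VY}, where failure of DCT destroys the almost periodicity of reflectionless Jacobi matrices although their Abel map remains one-to-one almost everywhere. Proposition~\ref{P7.1} is a sup norm analog of the latter fact. Replacing many small obstacles by an effective term is a standard idea in homogenization \cite{MK}, and breaking exact resonances by tiny perturbations is familiar from Liouville constructions in dynamics.

Section~\ref{s2} collects the tools. Section~\ref{s3} finds the nonlinearity in a model with three gaps, and Section~\ref{s4} transplants it to arbitrary finite gap sets. Section~\ref{s5} treats perforation. Theorem~\ref{T1.1} is proven in Section~\ref{s6} and Theorem~\ref{T1.2} in Section~\ref{s7}.

\section{Gap Sets and Combs}\label{s2}

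From now on, $\fre$ is a regular PW set with convex hull $[-1,1]$, and $\bbT=\bbR/\pi\bbZ$. Let $K_j$ be the bounded gaps, $a_j$ the left endpoint of $K_j$, and $h_j=\max_{K_j}g$, so $\PW(\fre)=\sum h_j$. Let $\omega_k$ be the harmonic measure of the part of $\fre$ to the left of $K_k$. Thus $\int_{K_j}d\omega_k=-\delta_{jk}$. We write $g(z,x)$ for the Green's function with pole $x$, taken to be zero if $x\in\fre$. For $x\in[-1,1]$, the maximum principle and Harnack's inequality give
\begin{equation}\label{2.1}
 g(z,x)\le g(z)+\log\frac2{|z-x|};\qquad g(z,x)\le C_z\,g(x)\quad(z\in\bbC_+)
\end{equation}
with $C_z$ independent of $\fre$.

\begin{lemma}\label{L2.1}
Let $|x|\le1$ and $|y|<d\le1$. Suppose $v$ is continuous on the disk of radius $d$ about $x$, harmonic off $\fre$, zero on $\fre$, and $|v|\le M$. Then $|v(x+iy)|\le CMd^{-2}g(x+iy)$ with $C$ absolute.
\end{lemma}

\begin{proof}
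Up to a constant, $g$ is the logarithmic potential of a probability measure on $[-1,1]$. So $g(\zeta)\ge g(\zeta)-g(\Re\zeta)\ge c(\Im\zeta)^2$ on the disk. The function $\Re(\zeta-x)^2+2c^{-1}g(\zeta)$ is therefore at least $|\zeta-x|^2$, and it is harmonic off $\fre$. Apply the maximum principle.
\end{proof}

In particular,
\begin{equation}\label{2.2}
 |\omega_k-\omega_k(a_j)|\le C_k\,g\quad\text{on }K_j,\quad j\ne k
\end{equation}

Call an analytic function on $\bbC_+$ \emph{real with phase} $\alpha=(\alpha_k)$, $\alpha_k\in\bbT$, if it extends continuously to $(\bbR\cup\{\infty\})\setminus\fre$, is real outside $[-1,1]$, and maps $K_k$ into $e^{i\alpha_k}\bbR$. Reflection makes such a function character automorphic, and in this way we identify characters with phases. The phase of $B$ is $\bth=(\theta_k)$, where $\theta_k=\pi\omega_k(\infty)$.

A \emph{gap set} $S=(x_j)$ is a choice of $x_j\in\overline{K_j}$ for each $j$, the two endpoints of $K_j$ being identified. Gap sets form a compact torus. Let $B_S$ be the real function with $-\log|B_S|=\sum_jg(\cdot,x_j)$ and $B_S(\infty)>0$. Its phase is
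\begin{equation}\label{2.3}
 \frA_k(S)=\pi\sum_j[\omega_k(x_j)-\omega_k(a_j)]
\end{equation}
By \eqref{2.1} and \eqref{2.2}, $B_S$ and $\frA(S)$ are continuous in $S$. Put $L_n=2T_nB^n/t_n$, so $|L_n|\le2$ and $L_n(\infty)=2/W_n$. We need three known facts.
\begin{enumerate}
\item[(A)] Among functions of character $\alpha$ bounded by $1$ and positive at infinity, a unique one, $Q_\alpha$, is largest at infinity \cite[Theorem~2.1]{CSYZ}. By uniqueness it is real. Clearly $F_n=Q_{n\bth}/Q_{n\bth}(\infty)$.
\item[(B)] For finite gap sets, $B_S=Q_{\frA(S)}$ for all $S$, and \eqref{1.3} holds \cite[Section~5 and Theorem~1.3]{CSYZ}.
\item[(C)] Every limit point of $L_n$ is of the form $B_S$ \cite[Theorem~4.1 and (1.19)]{CSYZ}. This does not require DCT.
\end{enumerate}

The next lemma is also known in essence; compare \cite{Wid,VY}.

\begin{lemma}\label{L2.2}
Every $Q_\alpha$ is of the form $B_S$.
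\end{lemma}

\begin{proof}
With finitely many gaps, $\frA$ is a continuous map between tori of equal dimension. It is injective by (A) and (B), hence onto. In general, let $\fre^{(m)}$ be $\fre$ with the gaps $K_j$, $j>m$, filled in. Its maximizer for $(\alpha_1,\dots,\alpha_m)$ comes from a gap set $S_m$ and is at least $Q_\alpha(\infty)$ at infinity. Pass to a subsequence with $S_m\to S$. The Green's functions of $\fre^{(m)}$ increase to those of $\fre$, so by \eqref{2.1} and dominated convergence these maximizers tend to $B_S$. Thus $B_S$ has phase $\alpha$ and $B_S(\infty)\ge Q_\alpha(\infty)$.
\end{proof}

A \emph{comb} is a domain
\[
 \Pi=\{\theta:0<\Re\theta<\pi,\ \Im\theta>0\}\setminus\bigcup_j[\theta_j,\theta_j+ih_j]
\]
with distinct $\theta_j\in(0,\pi)$, $h_j>0$, and $\sum h_j<\infty$. Let $\Theta$ map $\bbC_+$ conformally onto $\Pi$, taking $-1,1,\infty$ to $0,\pi,\infty$. Then $\fre=\Theta^{-1}([0,\pi])$ is a regular PW set, its gaps correspond to the slits, and $B=-e^{i\Theta}$, so $\theta_j$ and $h_j$ have their earlier meanings \cite{EY,CSYZ}. We regard functions on $\bbC_+$ also as functions of $\theta$. A comb is \emph{finite} if it has finitely many slits. These cut the base $[0,\pi]$ into \emph{bands}.

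For a finite comb, a \emph{weight} is a bounded measurable real function $w$ on the base, and a \emph{step weight} is one that is constant on each band. Let $H[w]$ be the bounded harmonic function on $\Omega$ with boundary values $w$. Define
\[
 \Phi(\alpha,w)=\min\{-\log|F(\infty)|: F\text{ real with phase }\alpha,\ |F|\le e^{-H[w]}\}
\]
Divide by a real function of modulus $e^{-H[w]}$ and use (B) and Lemma~\ref{L2.2}. This shows that a real $F$ of phase $\alpha$ is extremal if and only if, for some gap set,
\begin{equation}\label{2.4}
 -\log|F|=H[w]+\sum_jg(\cdot,x_j)
\end{equation}
We have $\Phi(n\bth,0)=\log\norm{F_n}$ and $|\Phi|\le\norm{w}_\infty+\PW(\fre)$. Moreover, $\Phi$ is increasing in $w$ and $\Phi(\alpha,w+t)=\Phi(\alpha,w)+t$ for constants $t$. So $\Phi$ is $1$-Lipschitz in $w\in L^\infty$.

Given a finite comb $\Pi$, we say a comb is \emph{$d$-close} to $\Pi$ if it arises by moving the slits of $\Pi$ horizontally by less than $d$ and adding slits of height less than $d$. We call these the \emph{old} and the \emph{new} slits. We write $\Pi_p\to\Pi$ if $\Pi_p$ is $d_p$-close to $\Pi$ with $d_p\to0$.

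\begin{lemma}\label{L2.3}
Let $\Pi_p\to\Pi$.
\begin{enumerate}
\item[(a)] $\Theta_p\to\Theta$ uniformly on $\overline{\bbC_+}$ in the spherical metric. Hence $g_p\to g$ uniformly, the old gaps converge, and $W_n(\fre_p)\to W_n(\fre)$ for each $n$.
\item[(b)] Suppose the $\Pi_p$ are finite. Let $w$ be a step weight on $\Pi$, with the same values used between consecutive old slits of $\Pi_p$. Let $x_j^{(p)}\to x_j$ lie in the closures of the old gaps. Then on $\bbC_+$,
\[
 U_p\equiv H_p[w]+\sum_jg_p(\cdot,x_j^{(p)})\to H[w]+\sum_jg(\cdot,x_j)
\]
In a fixed neighborhood of any interior point of a band $I$ of $\Pi$, we have $|U_p-w_I|\le C\Im\theta$ for large $p$, with $C$ independent of $p$.
\item[(c)] For a step weight, $\Phi(\alpha,w)$ is jointly continuous in $\alpha$ and the positions of the slits.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The $\Pi_p$ converge to $\Pi$ in the sense of kernels. Their complements are uniformly locally connected: nearby points of small height can be joined through the base, and above any fixed height there are eventually only old slits. After a M\"obius map, \cite[Corollary~2.4]{Pom} gives uniform convergence of the Riemann maps normalized at an interior point. Each of $0,\pi,\infty$ has a single preimage under the limit map, so the same holds with our normalization. For the last assertion, use $\sup_\fre|P|=\sup_{\bbC}|P|e^{-ng}$ when $\deg P=n$.

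(b) If $x_j\in\fre$, the $j$th term tends to $0$ by (a) and \eqref{2.1}. Otherwise it is uniformly bounded away from $x_j$, again by \eqref{2.1}. Any limit point has the right pole and vanishes on $\fre$ by Lemma~\ref{L2.1}, so it is $g(\cdot,x_j)$. Near any point of $\fre$, the function $w$ is constant on $\fre_p$, so Lemma~\ref{L2.1} likewise identifies the limit of $H_p[w]$. The last bound is Lemma~\ref{L2.1} for $U_p-w_I$.

(c) By (b), a limit of functions of the form \eqref{2.4} again has this form. It has the limiting phase, and so is extremal for that phase.
\end{proof}

\section{Three Slits}\label{s3}

Our model is $\Pi_*=\bbC_+\setminus\bigcup_{j=-1}^1[j,j+i]$, with variable $\zeta$. Let $\Theta_*(z)=z+O(1/z)$ map $\bbC_+$ conformally onto $\Pi_*$. The slits correspond to gaps $K_1<K_2<K_3$, placed symmetrically about $0$. Set $\fre_*=\bbR\setminus\bigcup K_j$ and $M=\Im\Theta_*$. In this section, $g(z,x)$, $\omega_k$, and $\frA$ refer to the domain $\bbC\setminus\fre_*$.

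Let $R$ be the monic sextic vanishing at the gap edges. Then $r=(-R)^{-1/2}$ is single-valued and even on $\bbC\setminus\fre_*$, and it is real, of constant sign, on each gap. By reflection, on the gaps we have $d\omega_k=p_kr\,dx$ with $\deg p_k\le2$, and $dM=pr\,dx$ with $\deg p=3$. Since $\int_{K_j}d\omega_k=-\delta_{jk}$, the $p_k$ span the polynomials of degree at most $2$. The function
\[
 \sigma=\omega_1-2\omega_2+\omega_3
\]
equals $-1$ and $1$ on the two bounded bands and $0$ on the unbounded ones. So it is odd and $O(1/|z|)$ at infinity. Its polynomial is therefore even and of degree at most $1$. That is, $d\sigma$ is a nonzero multiple of $r\,dx$.

\begin{lemma}\label{L3.1}
$\frA$ is a homeomorphism from the gap sets of $\fre_*$ onto $\bbT^3$.
\end{lemma}

\begin{proof}
It suffices to prove injectivity. Suppose $\sum_j\int_{x_j}^{x_j'}d\omega_k=l_k\in\bbZ$ for all $k$. On $K_j$, let $n_j$ be $l_j$ plus the signed indicator function of the interval from $x_j$ to $x_j'$. It takes at most two consecutive integer values, so it does not change sign. We have $\sum_j\int_{K_j}n_j\,d\omega_k=0$, and hence $\sum_j\int_{K_j}n_jPr\,dx=0$ whenever $\deg P\le2$. Such $P$ can have any prescribed signs on the three gaps. So every $n_j$ vanishes a.e., which means $S=S'$.
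\end{proof}

We can thus define a continuous function $\psi\ge0$ on $\bbT^3$, vanishing only at $0$, by
\[
 \psi(\frA(S))=\pi\sum_jM(x_j)
\]
To see its role, put a weight $u\in\bbR$ on the band $-1<\zeta<0$ and consider
\[
 V_{S,u}=u(\omega_2-\omega_1)+\sum_jg(\cdot,x_j)
\]
Write $V_{S,u}=\Im Z_{S,u}$ with $Z_{S,u}$ analytic in $\Pi_*$ and zero at infinity. By reflection,
\begin{equation}\label{3.1}
 Z_{S,u}(\zeta)=-\frac{m}{\pi\zeta}+O(\zeta^{-2}),\qquad m=u+\psi(\frA(S))
\end{equation}
The value of $m$ comes from Green's identity for $V_{S,u}$ and $\Im\zeta$, both of which have zero normal derivative on the slits away from the poles. Modulo $\pi$, the value of $\Re Z_{S,u}$ on the $k$th slit is the flux of $V_{S,u}$ through the base to its left. So
\begin{equation}\label{3.2}
 \text{the phase of }e^{iZ_{S,u}}\text{ is }\frA(S)+u\bff
\end{equation}
where $\bff\in\bbR^3$ lists these fluxes for $\omega_2-\omega_1$. That function is maximal on the first bounded band and minimal on the second. Hence $f_2-f_1<0<f_3-f_2$, and $f_1-2f_2+f_3\ne0$.

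Let $\calT=\{\gamma\in\bbT^3:\gamma_1-2\gamma_2+\gamma_3=0\}$. It contains all real multiples of $\one=(1,1,1)$. With normalized Haar measures, set
\[
 \beta(u)=\int_\calT\psi(\gamma-u\bff)\,d\gamma,\qquad \beta_*=\int_{\bbT^3}\psi(\gamma)\,d\gamma
\]
Then $\beta$ is continuous, periodic, and strictly positive, and its mean is $\beta_*$. The whole construction rests on the following fact.

\begin{proposition}\label{P3.2}
$\beta$ is not constant.
\end{proposition}

\begin{proof}
We must show that $c_l=\int_{\bbT^3}\psi(\gamma)e^{2il(\gamma_1-2\gamma_2+\gamma_3)}d\gamma$ is nonzero for some integer $l\ne0$. Substitute $\gamma=\frA(S)$. The Jacobian is a constant times $\det[x_j^k\sigma'(x_j)]$, where $1\le j\le3$ and $0\le k\le2$, and it does not change sign. With $E=e^{2\pi il\sigma}$, we get
\[
 c_l=c\,\frac{d}{dt}\Big|_{t=0}\det\Bigl[\int_{K_j}e^{tM}E\,x^k\,d\sigma\Bigr]
\]
where $c\ne0$ is independent of $l$. At the gap edges, $E=1$ and $M=0$. So the column $k=0$ vanishes at $t=0$, and its derivative there has entries $-(2\pi il)^{-1}\int_{K_j}E\,dM$. Write $dM=P_3\,d\sigma$ with $P_3$ cubic, and let $P_1=x$, $P_2=x^2$. Then $lc_l$ is a fixed nonzero multiple of $\det[\int_{K_j}EP_k\,d\sigma]_{j,k=1}^3$. Since $\sigma'\ne0$ on the gaps, the Riemann--Lebesgue lemma gives
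\[
 2\pi il\int_{K_j}EP_k\,d\sigma=\int_{K_j}(1-E)P_k'\,dx\to\int_{K_j}P_k'\,dx
\]
The limiting matrix is invertible, because a nonzero polynomial of degree at most $2$ cannot have a zero in each of three gaps. Thus $l^4c_l$ has a nonzero limit.
\end{proof}

\section{Inserting a Layer}\label{s4}

\begin{definition}
A \emph{design} is a finite comb together with a family of disjoint triples of slits, called \emph{locked}. Its \emph{torus} is the set of phases whose restriction to each locked triple lies in $\calT$. We write $\oP(w)$ for the average of $\Phi(\alpha,w)$ over this torus.
\end{definition}

We insert a \emph{layer} of small density $\rho$ and scale $\ell$ into a design as follows. Select some bands. Divide each selected band $I$ into $\lceil|I|/\ell\rceil$ cells of equal length $\ell_I$, with centers $c_1<c_2<\cdots$, and put $\delta=\rho\ell_I$. In each cell, add a triple of slits of height $\delta$ at $c_i-\delta$, $c_i$, $c_i+\delta$. The bands $(c_i-\delta,c_i)$ are called \emph{marked}. On each $I$, we declare the new triples to be either all locked or all \emph{free}, that is, not locked. Old triples keep their status.

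Given a step weight $w$ and a \emph{jump} $u_I\in\bbR$ for each selected band, define a step weight on the new comb by
\begin{equation}\label{4.1}
 w'=w-\rho\Psi_I+u_I1_{\rm marked}\ \text{ on }I,\qquad
 \Psi_I=\begin{cases}u_I+\beta(u_I)&\text{(locked)}\\ u_I+\beta_*&\text{(free)}\end{cases}
\end{equation}
and $w'=w$ elsewhere. Primes will refer to the new design.

\begin{proposition}\label{P4.1}
For each $u_0$, there is a function $\err(\rho)$, tending to $0$ as $\rho\to0$, with the following property. For any design, step weight, and layer with jumps $|u_I|\le u_0$, we have for all sufficiently small $\ell$ that
\[
 |\oP{}'(w')-\oP(w)|\le\rho\err(\rho)
\]
\end{proposition}

\begin{remark}
How small $\ell$ must be depends on all the data. The point is that $\err$ depends only on $u_0$.
\end{remark}

\begin{proof}
Let $\Psi=\Psi_I$ on the selected bands and $\Psi=0$ elsewhere. After renaming $w$, we must compare $\oP{}'(w+u_I1_{\rm marked})$ with $\oP(w+\rho\Psi)$. Below, $C$ and the constants in $O(\cdot)$ depend only on $u_0$. By $o(1)$ we mean a quantity bounded, for small $\ell$, by a function of $\rho$ and $u_0$ that tends to $0$ with $\rho$.

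For each selected band, take an i.i.d.\ sequence $\gamma_i$, uniform in $\calT$ or $\bbT^3$ as appropriate, and give the $i$th triple the phase $\gamma_i$. Almost surely, for every interval $J\subset I$, the $\gamma_i$ with $c_i\in J$ become equidistributed as $\ell\to0$. Fix such sequences and a phase $\alpha$ for the old slits. The values $\Phi'$ are bounded uniformly in $\ell$ and the phases. So, by Fatou's lemma, it suffices to show that every limit point of $\Phi'$ as $\ell\to0$ is $\Phi(\alpha,w+\rho\Psi)+\rho\,o(1)$.

Let $F$ be the extremal function on the new comb. Split \eqref{2.4} as $-\log|F|=U^{\rm old}+U^{\rm new}$, where $U^{\rm old}$ comes from $w$ and the zeros on old slits, and $U^{\rm new}$ from the jumps and the zeros on new slits.

\smallskip\noindent\emph{Step 1: a uniform bound.} Near $c_i$, use the variable $\zeta=(\theta-c_i)/\delta$. For $|\zeta|<1/(2\rho)$, the comb coincides with $\Pi_*$, and the zeros of $F$ define a gap set $S_i$ of the model. Put $V_i=V_{S_i,u_I}$. Transferred to the $z$-plane of the model and extended evenly, $U^{\rm new}-V_i$ is harmonic off $\fre_*$ and vanishes on $\fre_*$ in this region. Also $|V_i|\le C$ for $|\zeta|\ge2$.

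Let $X$ be the supremum of $|U^{\rm new}|$ outside all the disks $D_i=\{|\zeta|<2\}$ of all selected bands. By the maximum principle, it equals the supremum over their boundaries. In the model, the harmonic measure of $|\zeta|=1/(2\rho)$ seen from $|\zeta|\le4$ is $o(1)$. Hence $|U^{\rm new}-V_i|\le o(1)(X+C)$ for $|\zeta|\le4$, and so $X\le C+o(1)(X+C)$. For small $\rho$, we conclude that
\begin{equation}\label{4.2}
 X\le C,\qquad U^{\rm new}-V_i=o(1)\quad\text{for }|\zeta|\le4
\end{equation}

\smallskip\noindent\emph{Step 2: the limit.} Pass to a subsequence along which $F$, $U^{\rm new}$, and the old zeros converge. By \eqref{4.2}, the limit of $U^{\rm new}$ is a bounded harmonic function on $\Omega$, symmetric in $\bbR$. It is therefore $H[c]$ for a weight $c$. By reflection, $c=0$ on the bands that were not selected. By Lemma~\ref{L2.3}, the limit of $F$ has phase $\alpha$ and is of the form \eqref{2.4} for $w+c$. Thus $\Phi'\to\Phi(\alpha,w+c)$. It remains to prove that
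\begin{equation}\label{4.3}
 c=\rho(\Psi_I+o(1))\quad\text{a.e.\ on each selected band }I
\end{equation}

\smallskip\noindent\emph{Step 3: one triple.} Let $\Delta$ be a disk of small radius $r_0$ about an interior point of $I$. By Lemma~\ref{L2.3}(b), $U^{\rm old}-w_I$ is bounded by $1$ on $\Delta$ and tends to $0$ uniformly on the sets $|\zeta|\le4$ inside $\Delta$. Write $e^{w_I}F=e^{iZ}$. Then $Z$ is real on the base outside the $D_i$. It extends by reflection to $\Delta\setminus\bigcup\overline{D_i}$, where $|\Im Z|\le C$.

For $c_i\in\frac12\Delta$, expand $Z$ in a Laurent series on $2<|\zeta|<4$. Let $\vartheta_i\in\bbR$ be the constant term. The principal part obeys
\begin{equation}\label{4.4}
 Z_i=-\frac{m_i}{\pi\zeta}+O(\zeta^{-2})\quad(|\zeta|\ge3),\qquad m_i\in\bbR,\quad|m_i|\le C
\end{equation}
On the slit half-disk $|\zeta|<4$, the function $Z-Z_{S_i,u_I}$ has imaginary part $o(1)$ by \eqref{4.2}. It is real on the base, and its real part is constant on each slit. Reflection and Cauchy estimates in the $z$-plane of the model show that it is within $o(1)$ of one real constant, both on $|\zeta|=3$ and at the midpoints of the three gaps. Comparing with \eqref{3.1} and \eqref{3.2}, we get
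\[
 m_i=u_I+\psi(\frA(S_i))+o(1),\qquad \gamma_i=\frA(S_i)+u_I\bff+\vartheta_i\one+o(1)
\]
Since $\psi$ is uniformly continuous,
\begin{equation}\label{4.5}
 m_i=u_I+\psi(\gamma_i-u_I\bff-\vartheta_i\one)+o(1)
\end{equation}

\smallskip\noindent\emph{Step 4: the interaction.} The function $Z_0=Z-\sum_{c_i\in\frac12\Delta}Z_i$ is analytic on $\frac13\Delta$ and real on $\bbR$. By \eqref{4.4}, $\sum|\Im Z_i|\le C$ outside the disks $|\zeta|<3$. So $|\Im Z_0|\le C$ on $\frac13\Delta$, by the maximum principle. Let $J$ be the interval of length $\rho r_0$ concentric with $\Delta$. On $J$, the oscillation of $Z_0$ is $O(\rho)$. For $c_i\in J$,
\[
 \vartheta_i=Z_0(c_i)+\sum_{l\ne i}Z_l(c_i)=Z_0(c_i)-\frac\rho\pi\sum_{l\ne i}\frac{m_l}{i-l}+O(\rho^2)
\]
As $c_i$ runs through $J$, the contribution of the $c_l\notin3J$ varies by $O(\rho)$. That of the $c_l\in3J$ has mean square $O(\rho^2)$, by Hilbert's inequality. So there is a $\vartheta$, depending on $\ell$, for which the mean of $|\vartheta_i-\vartheta|$ over $c_i\in J$ is $O(\rho)$.

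We may therefore replace $\vartheta_i$ by $\vartheta$ when averaging \eqref{4.5} over $J$. The law of $\gamma_i$ is invariant under translation by $\vartheta\one$, and the translates of $\psi$ are equicontinuous. By equidistribution, the mean of $m_i$ over $J$ is $\Psi_I+o(1)$.

Finally, place a mass $\delta m_i$ at each $c_i$. Along a further subsequence, these measures converge weakly to one with bounded density, and by \eqref{4.4}, $\sum\Im Z_i$ converges to its Poisson integral. Limits of $\Im Z_0$ vanish on $\bbR$, while the limit of $\Im Z$ has boundary values $c$. So the density equals $c$ on $J$. Since $\delta=\rho\ell_I$, the mean of $c$ over $J$ is $\rho(\Psi_I+o(1))$. Letting $r_0\to0$ at Lebesgue points gives \eqref{4.3}.
\end{proof}

A layer adds $3\rho|I|$ to the sum of the heights for each selected $I$, and it lowers $\int_Iw$ by at least $\rho|I|\min\beta$. So, with $C_0=3/\min\beta$,
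\begin{equation}\label{4.6}
 \PW(\Pi')+C_0\int_0^\pi w'\le\PW(\Pi)+C_0\int_0^\pi w
\end{equation}

\section{Losing the Factor 2}\label{s5}

Let $A$ be a union of bands of a finite comb $\Pi$. For $\eta>0$, let $\Phi_n^\eta$ be the infimum of $-\log|F(\infty)|$ over real $F$ of phase $n\bth$ with
\begin{equation}\label{5.1}
 |F|\le1,\qquad|\Im(e^{-in\theta}F)|\le\eta\quad\text{a.e.\ on }A
\end{equation}
The extra constraint acts as a weight. The reason is the classical one for which a real trigonometric polynomial bounded by $1$ has top coefficient at most $\frac12$.

\begin{lemma}\label{L5.1}
For each $s<\log2$, there is an $\eta>0$, independent of $\Pi$ and $A$, such that $\liminf_{n\to\infty}[\Phi_n^\eta-\Phi(n\bth,s1_A)]\ge0$.
\end{lemma}

\begin{proof}
Choose an integer $q\ge2$ and $\eta>0$ with $1+q\eta\le2(1-1/q)e^{-s}$. Let $P(t)=2\sum(1-k/q)e^{ikt}$, summed over odd $k$ with $0<k<q$. Then $|P|\le q$. Also $\Re P$ is half the difference of the Fej\'er kernel and its translate by $\pi$, so $|\Re P|$ has mean at most $1$.

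Let $F^{(n)}$ obey \eqref{5.1}, and pass to a subsequence with $n\bth\to\alpha$ and $F^{(n)}\to F$. For real $t$, we have a.e.\ on $A$ that
\[
 \Re\bigl[e^{-in\theta}F^{(n)}(\theta)P(n\theta+t)\bigr]\le|\Re P(n\theta+t)|+q\eta
\]
The bounded analytic functions $F^{(n)}e^{i(k-1)n\theta}$ tend to $F$ if $k=1$ and to $0$ if $k>1$. The same then holds weak-$*$ for their boundary values. Hence $2(1-1/q)\Re(e^{it}F)\le1+q\eta$, and so $|F|\le e^{-s}$, a.e.\ on $A$. Thus $-\log|F(\infty)|\ge\Phi(\alpha,s1_A)$. Continuity of $\Phi$ in $\alpha$ finishes the proof.
\end{proof}

We say a comb is \emph{$(\eta,\ell)$-screened} over $A$ if the following holds for each band $I$ of $A$. Planar Brownian motion started at height $\ell$ above $I$ has probability at most $\eta$ of reaching $I$ before it touches a slit or leaves the half-strip above $I$.

\begin{lemma}\label{L5.2}
{\rm(a)} Let $\Pi_p\to\Pi$, where the $\Pi_p$ may be infinite and are $(\eta,\ell_p)$-screened over $A$ with $\ell_p\to0$. Then for each $n$, their Widom minimizers obey $\liminf_p\log\norm{F_{n,p}}\ge\Phi_n^\eta$.

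{\rm(b)} There is an absolute $c_0>0$ with the following property. Let $\rho<1$ and $\ell_{j+1}\le\rho\ell_j/8$. Suppose that for $j=1,\dots,m$, each point of $A$ is within $2\ell_j$ of the foot of a slit of height at least $\rho\ell_j/2$. Then the comb is $(e^{-c_0\rho m},\ell_1)$-screened over $A$.
\end{lemma}

\begin{proof}
(a) Let $f_p=e^{-in\theta}F_{n,p}/\norm{F_{n,p}}$. It is real on the slits. So $|\Im f_p|$, extended by zero to the slits, is subharmonic and at most $e^{n\Im\theta}$. Work in the rectangle $I\times(0,1)$. At height $\ell_p$, we get $|\Im f_p|\le\eta+e^n\omega$, where $\omega$ is the harmonic measure of the top and sides of the rectangle. Over compact subintervals of $I$, this bound tends to $\eta$. By the maximum principle, every limit point of $e^{in\theta}f_p$ obeys \eqref{5.1}. It is also real on $\Pi$ with phase $n\bth$.

(b) From height $\ell_j$ above $A$, the probability of touching the nearby slit before descending to height $\rho\ell_j/8$ is at least $c_0\rho$. This follows from the map $\zeta\mapsto\sqrt{\zeta^2+h^2}$ of a half-plane with a slit of height $h$. A path to the base visits the heights $\ell_1,\dots,\ell_m$ in turn. Apply the strong Markov property.
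\end{proof}

\section{The Counterexample}\label{s6}

We first fix the constants. Take $\nu\in(0,\frac12)$ and $\Lambda\ge1$ with
\[
 8\nu<\eps\log(1+\eps),\qquad \Lambda-6\nu\ge\log(1/\eps)
\]
Put $s=\log2-\nu$, $s_k=\Lambda+\nu(1-2^{-k})$, and $\lambda=\Lambda+1$. Take $\eta<1$ from Lemma~\ref{L5.1} and set $\tau_0=c_0^{-1}\log(1/\eta)$.

Proposition~\ref{P3.2} enters twice. First, there is a $u_1>0$ with $\beta(u_1)>\beta_*$. Second, there are $\mu,v_0,u>0$ with
\begin{equation}\label{6.1}
 \beta(u+v)\ge\beta(u)+\mu v\quad(0\le v\le v_0),\qquad \mu u>\beta(u)+1
\end{equation}
To see this, take an interval over which $\beta$ has a secant of slope $2\mu>0$. Minimize $\beta(t)-\mu t$ on it, and add a large multiple of the period to the minimum point.

Put $\Psi=u+\beta(u)$, so $(1+\mu)u>\Psi+1$. Choose $\Gamma$ so large that
\begin{equation}\label{6.2}
 (1+\mu)\Gamma(1-e^{-u/\Gamma})\ge\Psi+1,\qquad 2\lambda u/\Gamma\le v_0
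\end{equation}
Then choose numbers $b_k$, $k\ge0$, with
\begin{equation}\label{6.3}
 \lambda e^{-b_k/\Gamma}\le s_{k+1}-s_k,\qquad b_k\ge(\tau_0+1)(\Psi+1)
\end{equation}
All jumps will be at most $u_0=\max(u+v_0,u_1)$.

A \emph{run} of duration $\tau$ is a succession of $\tau/\rho$ layers of the same density $\rho$. If the scales decrease fast enough, Proposition~\ref{P4.1} shows that a run changes $\oP$ by at most $\tau\err(\rho)$, when the weight is updated by \eqref{4.1}. So finitely many strict inequalities for values of $\oP$ survive a run of prescribed duration, once $\rho$ and then the scales are small. We always choose them so.

\subsection*{The induction}
We construct designs $\calD_k$, with combs $\Pi_k$, and unions of bands $A_k$ such that
\begin{gather}
 \oP(b_k1_{A_k})<b_0+\nu,\qquad \oP((b_k+s_k)1_{A_k})>b_0+\Lambda-\nu\label{6.4}\\
 \PW(\Pi_k)+C_0b_k|A_k|<C_0\pi b_0+1\label{6.5}
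\end{gather}
Let $r_k=0$ for even $k$ and $r_k=s_k$ for odd $k$. For $k\ge1$, we also get a design $\calD_k^\sharp$ on the same comb, with more locked triples, such that
\begin{equation}\label{6.6}
 \oP{}^\sharp(-r_k1_{A_k})<b_0+\nu,\qquad \oP{}^\sharp((s_k-r_k)1_{A_k})>b_0+\Lambda-\nu
\end{equation}
We begin with no slits and $A_0=[0,\pi]$. The passage from $k$ to $k+1$ takes four steps.

\smallskip\noindent\emph{Step 1: concentrating the weight.} We carry along two weights, $w$ and $\tilde w$, both zero off $A_k$, and an auxiliary step function $\xi$ on $A_k$. On $A_k$ they are always related by
\begin{equation}\label{6.7}
 \tilde w=w+s_{k+1}-\lambda e^{-\xi/\Gamma}
\end{equation}
Initially $w=\xi=b_k$ on $A_k$. By \eqref{6.3} and \eqref{6.4},
\begin{equation}\label{6.8}
 \oP(w)<b_0+\nu,\qquad\oP(\tilde w)>b_0+\Lambda-\nu
\end{equation}
Set
\[
 \tau_2=\frac{b_{k+1}+r_{k+1}}{\beta(u_1)-\beta_*},\qquad \tau_1=\tau_0+1+\tau_2(u_1+\beta(u_1))
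\]
Make a run of locked layers of duration $\tau_1$, selecting each time the bands in $A_k$ where $\xi>0$. On these bands, update
\[
 w\mapsto w-\rho\Psi+u1_{\rm marked},\qquad \xi\mapsto\xi-\rho(\Psi+1)+u1_{\rm marked}
\]
For $w$, this is \eqref{4.1} with jump $u$. To treat $\tilde w$, put $\xi_-=\xi-\rho(\Psi+1)$ and $v=\lambda e^{-\xi_-/\Gamma}(1-e^{-u/\Gamma})$. For small $\rho$, \eqref{6.2} gives $0<v\le v_0$. By \eqref{6.7}, the new $\tilde w$ is larger by $u+v$ on marked bands than on unmarked ones. On the latter it has dropped by
\[
 \rho\Psi+\lambda(e^{-\xi_-/\Gamma}-e^{-\xi/\Gamma})\le\rho[\Psi+(1+\mu)v]\le\rho[u+v+\beta(u+v)]
\]
where we used \eqref{6.2} and \eqref{6.1}. So the new $\tilde w$ is at least the update \eqref{4.1} of the old $\tilde w$ with jump $u+v$. Since $\oP$ is increasing, both inequalities in \eqref{6.8} survive the run.

Let $A_{k+1}$ be the set where $\xi>0$ at the end. A point of $A_k$ that was selected for a total duration $t$ has $w=\xi+t$. On $A_{k+1}$, we have $t=\tau_1$. Elsewhere in $A_k$, we have $-\rho(\Psi+1)<\xi\le0$ and, by \eqref{6.3}, $t\ge\tau_0+1$. Thus, for small $\rho$,
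\begin{equation}\label{6.9}
 w\ge\tau_11_{A_{k+1}},\qquad \tilde w\le w+s_{k+1}1_{A_{k+1}}
\end{equation}
From here on, we take $\tilde w=w+s_{k+1}1_{A_{k+1}}$, which keeps \eqref{6.8}.

Note that the first $m=\lceil\tau_0/\rho\rceil$ layers of this run cover all of $A_k$. We choose their scales with $\ell_{j+1}\le\rho\ell_j/8$, each smaller than the shortest existing band. By Lemma~\ref{L5.2}(b), the comb is then $(\eta,\ell_1)$-screened over $A_k$. It remains so if slits are added, or are moved by less than $\ell_m$.

\smallskip\noindent\emph{Step 2: a temporary resonance.} Make a run of duration $\tau_2$ with jump $u_1$, selecting all bands in $A_{k+1}$. We regard the resulting comb as a design in two ways. In $\calD$ the triples of this run are free, and in $\calD^\sharp$ they are locked. Let $w$ and $w^\sharp$ be the corresponding updates. Each obeys \eqref{6.8} in its own design, with $s_{k+1}1_{A_{k+1}}$ added in the second inequality. By \eqref{4.1}, \eqref{6.9}, and the choice of $\tau_1$ and $\tau_2$,
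\[
 w^\sharp=w-(b_{k+1}+r_{k+1})1_{A_{k+1}}\ge0
\]

\smallskip\noindent\emph{Step 3: using up the weight.} Put
\[
 y=w-b_{k+1}1_{A_{k+1}}=w^\sharp+r_{k+1}1_{A_{k+1}}\ge0
\]
Insert free layers with jump $0$ into both designs, each time selecting the bands where $y\ge\rho\beta_*$. On those bands, $y$ and all four weights drop by $\rho\beta_*$. After a duration of at most $\max y/\beta_*$, we have $0\le y<\rho\beta_*$ everywhere. Subtracting this remainder changes $\oP$ and $\oP{}^\sharp$ by at most $\rho\beta_*$. For small $\rho$, we obtain designs $\calD_{k+1}$ and $\calD^\sharp_{k+1}$ obeying \eqref{6.4} and \eqref{6.6}. Applying \eqref{4.6} to $w$ through all three steps gives \eqref{6.5}.

\smallskip\noindent\emph{Step 4: choosing the frequencies.} We now write $k$ for the new index. Each triple locked in $\calD_k^\sharp$ is either new or was locked in $\calD_{k-1}^\sharp$, so by induction its positions form an arithmetic progression. Move the slits slightly, keeping these progressions, so that the positions and $\pi$ satisfy no other rational relations. By Lemma~\ref{L2.3}(c), we can do this without disturbing \eqref{6.4}--\eqref{6.6}. This fixes $\Pi_k$ and its set $\fre_k$.

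By Weyl's theorem, $n\bth$ is equidistributed in the torus of $\calD_k^\sharp$. By (B) and Lemma~\ref{L5.1}, there is an $N_k\ge k$ such that, with $\langle\cdot\rangle_k$ the average over $1\le n\le N_k$,
\begin{equation}\label{6.10}
 \bigl|\langle\log\tfrac12W_n(\fre_k)\rangle_k-\oP{}^\sharp(0)\bigr|<\nu,\qquad
 \langle\Phi_n^\eta\rangle_k>\oP{}^\sharp(s1_{A_k})-\nu
\end{equation}
By Lemmas~\ref{L2.3}(a) and \ref{L5.2}(a), there is a $d_k>0$ with the following property. If a comb is $d_k$-close to $\Pi_k$ and is $(\eta,\ell)$-screened over $A_k$ for some $\ell<d_k$, then for $n\le N_k$ it obeys
\begin{equation}\label{6.11}
 |\log W_n-\log W_n(\fre_k)|<\nu,\qquad\log\norm{F_n}>\Phi_n^\eta-\nu
\end{equation}
We require all later scales to be less than $d_k$. We also require all later moves to total less than $d_k$ and less than a third of the shortest band of $\Pi_k$, and to respect the bounds at the end of Step 1. Only finitely many such restrictions are in force at any time, so the induction continues.

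\begin{proof}[Proof of Theorem~\ref{T1.1}]
The slits converge to distinct positions in $(0,\pi)$, and their heights are summable by \eqref{6.5}. They form a comb, whose set $\fre$ is a regular PW set. By construction, \eqref{6.11} holds for $\fre$ and every $k\ge1$.

(a) Let $k$ be even. By the Lipschitz property and \eqref{6.6},
\begin{equation}\label{6.12}
 \oP{}^\sharp(s1_{A_k})-\oP{}^\sharp(0)>(\Lambda-2\nu)-(s_k-s)>\log2-4\nu
\end{equation}
With \eqref{6.10} and \eqref{6.11}, this gives $\langle\log(W_n/\norm{F_n})\rangle_k<8\nu$. The terms are nonnegative by \eqref{1.1}. So the proportion of $n\le N_k$ outside $\calN$ is at most $8\nu/\log(1+\eps)<\eps$.

(b) Clearly \eqref{1.3} fails along $\calN$. Suppose \eqref{1.2} holds along a subsequence of $\calN$. By (C) and Lemma~\ref{L2.2}, we may assume that $L_n\to B_S$ and $Q_{n\bth}\to B_{S'}$. By \eqref{1.2}, these limits are proportional. They then have the same zeros, so $S=S'$. Hence $W_n/\norm{F_n}=2Q_{n\bth}(\infty)/L_n(\infty)\to2$, a contradiction.

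(c) By \eqref{6.6}, \eqref{6.10}, and \eqref{6.11}, $\langle\log\frac12W_n\rangle_k$ is less than $b_0+3\nu$ for even $k$ and greater than $b_0+\Lambda-3\nu$ for odd $k$.
\end{proof}

For $x_0\in\bbR\setminus\fre$, the residual polynomial $R_{x_0,n}$ has least sup norm on $\fre$ among polynomials of degree at most $n$ that equal $1$ at $x_0$. Following \cite{CSZ5}, put $W_n(x_0)=2\cosh(ng(x_0))\sup_\fre|R_{x_0,n}|$, and let $F_{x_0,n}$ be the Widom minimizer normalized at $x_0$. Under PW and DCT, $W_n(x_0)/\norm{F_{x_0,n}}\to2$ \cite[Theorem~1.1]{CSZ5}.

\begin{corollary}\label{C6.1}
For the set of Theorem~\ref{T1.1} and all real $x_0$ with $|x_0|$ large, $W_n(x_0)<(1+2\eps)\norm{F_{x_0,n}}$ for $n\in\calN$, and the geometric means of $W_n(x_0)$ do not converge.
\end{corollary}

\begin{proof}
For $|x_0|>1$, $R_{x_0,n}=T_n/T_n(x_0)$ \cite[Theorem~3.3]{CSZ5}. Therefore $W_n(x_0)=2(1+e^{-2ng(x_0)})/|L_n(x_0)|$. A function analytic off $[-1,1]$ and bounded by $2$ changes by $O(1/|x_0|)$ between $x_0$ and $\infty$. Apply this to $L_n$ and to the normalized minimizers for both points. Since $L_n(\infty)$ and $Q_{n\bth}(\infty)$ are at least $e^{-\PW(\fre)}$, both $W_n(x_0)/W_n$ and $\norm{F_{x_0,n}}/\norm{F_n}$ are $1+O(1/|x_0|)$, uniformly in $n\ge1$.
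\end{proof}

\section{Szeg\H{o}--Widom Asymptotics Without DCT}\label{s7}

Let $\fre$ be any regular PW set. We may assume it has infinitely many gaps. Put $G(S)=\sum_jg(x_j)$, and let $\phi(\alpha)$ and $\phi^*(\alpha)$ be the minimum and maximum of $G$ on $\frA^{-1}(\alpha)$. By Lemma~\ref{L2.2}, these fibers are nonempty and $\phi(\alpha)=-\log Q_\alpha(\infty)$. By compactness, $\phi$ is lower and $\phi^*$ is upper semicontinuous.

\begin{proposition}\label{P7.1}
For Haar almost every $\alpha$, the only $B_S$ of phase $\alpha$ is $Q_\alpha$.
\end{proposition}

\begin{proof}
Let $S_N$ be the gap set consisting of the midpoints $y_j$ of $K_j$ for $j>N$ and of endpoints for $j\le N$. We claim that
\begin{equation}\label{7.1}
 \phi^*(\alpha)\le\phi(\alpha-2\frA(S_N))+2G(S_N)
\end{equation}
Integrating and letting $N\to\infty$ then gives $\phi^*=\phi$ a.e., and (A) completes the proof.

Let $S=(x_j)$ have phase $\alpha$ and $S'=(x_j')$ have phase $\alpha-2\frA(S_N)$. For $h$ in the span of $g,\omega_1,\dots,\omega_N$, write $\tilde h=h-h(a_j)$ on $\overline{K_j}$ and set
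\[
 D(h)=\sum_{j>N}\bigl[\tilde h(x_j')+2\tilde h(y_j)-\tilde h(x_j)\bigr]
\]
The sum converges by \eqref{2.2}. By \eqref{2.3}, $l_k=\sum_{j\le N}\int_{x_j}^{x_j'}d\omega_k+D(\omega_k)$ is an integer for $k\le N$. Define step functions $n_j$ of constant sign on $K_j$, $j\le N$, as in Lemma~\ref{L3.1}. For every $h=g+\sum_{k\le N}\lambda_k\omega_k$, we then have
\begin{equation}\label{7.2}
 G(S')+2G(S_N)-G(S)=\sum_{j\le N}\int_{K_j}n_j\,dh+D(h)
\end{equation}
It suffices to find such an $h$ that is concave on every gap and has $\int_{K_j}n_j\,dh=0$ for $j\le N$. Indeed, concavity gives $0\le\tilde h\le2\tilde h(y_j)$ on $K_j$ for $j>N$. So $D(h)\ge0$, and \eqref{7.2} yields \eqref{7.1}.

To find $h$, put $n_j=1$ if $j>N$ or if $n_j$ vanishes a.e. For $m>N$, let $R$ be the monic polynomial whose zeros are the band edges of $\fre^{(m)}$, the set in the proof of Lemma~\ref{L2.2}. There is a monic $P$ of degree $m$ with $\int_{K_j}n_jP/\sqrt R\,dx=0$ for all $j\le m$, since a nonzero polynomial of lower degree cannot have a zero in every gap. This $P$ has one zero in each gap, so $P/\sqrt R=\int(z-t)^{-1}d\mu_m(t)$ for a probability measure $\mu_m$ on $\fre^{(m)}$.

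The potential $\int\log|z-t|\,d\mu_m(t)$ is concave on the gaps. It is constant on each of the $N+1$ pieces into which $K_1,\dots,K_N$ cut $\fre^{(m)}$. Up to a constant, it therefore equals $g^{(m)}+\sum_{k\le N}\lambda_k^{(m)}\omega_k^{(m)}$. Its value on a piece is at most $\log2$. Integrating against the equilibrium measure of the piece shows that the value is at least the logarithm of its capacity. So the $\lambda_k^{(m)}$ are bounded. By \eqref{2.2} and the maximum principle, $g^{(m)}\to g$ and $\omega_k^{(m)}\to\omega_k$ uniformly. Any limit point is the required $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.2}]
(a) The closure of $\{n\bth\}$ is a compact metrizable group in which $n\bth$ is equidistributed. By Baire's theorem, the restriction of $\phi$ to this group has a point of continuity. So, given $\delta>0$, there is a nonempty relatively open set $O$ on whose closure $\phi$ oscillates by less than $\delta$. The $n$ with $n\bth\in O$ have positive lower density. Along any subsequence of them with $n\bth\to\alpha$ and $L_n\to B_S$, we have
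\[
 \log\tfrac12W_n\to G(S)\ge\phi(\alpha)\ge\limsup\log\norm{F_n}-\delta
\]
By (C), $\liminf W_n/\norm{F_n}\ge2e^{-\delta}$ along these $n$.

(b) Suppose $n\bth\to\alpha$ along a subsequence, with $\alpha$ as in Proposition~\ref{P7.1}. By (C) and Lemma~\ref{L2.2}, every limit point of $L_n$ or of $Q_{n\bth}$ is a $B_S$ of phase $\alpha$. So both sequences tend to $Q_\alpha$, and \eqref{1.2} and \eqref{1.3} hold along the subsequence.

Now fix $\delta>0$ and a compact subset of the universal cover, and consider the $n$ for which the error in \eqref{1.2} or \eqref{1.3} exceeds $\delta$. By what we just proved, the limit points of the corresponding $n\bth$ form a closed null set. With a canonical generator, $n\bth$ is equidistributed in the full torus, so these $n$ have density zero. A diagonal argument gives one set of density one along which both errors tend to zero.

For the last assertion, repeat the construction of Section~\ref{s6} with a different Step 4. Steps 1--3 do not use the arithmetic of the positions. So we may move the slits of $\Pi_k$ until their positions and $\pi$ are rationally independent, which makes $n\bth$ dense in the full torus. For even $k$, \eqref{6.12} and continuity give an open set of $\alpha$ on which $\Phi(\alpha,s1_{A_k})-\Phi(\alpha,0)>\log2-4\nu$. Take $N_k$ large with $N_k\bth$ in this set, and choose $d_k$ as before. By (B), Lemma~\ref{L5.1}, and \eqref{6.11}, the limit set has $W_{N_k}<e^{8\nu}\norm{F_{N_k}}$. Finally, keep the later moves so small that the positions of the slits of $\Pi_k$ and $\pi$ satisfy, in the limit, no nontrivial integer relation with coefficients of modulus at most $k$. Then the limit set has a canonical generator.
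\end{proof}

\end{document}
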